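\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,graphicx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\thetable}{\Alph{table}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\fund}{\mathrm{fund}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\ch}[1]{(\dim #1)_{ch}}

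\title[Roots, periods and the Euler characteristic]{On roots, periods and the Euler characteristic of (singular) elliptic Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Grassi and Weigand for the Euler characteristic of an elliptic Calabi--Yau threefold with $\Q$-factorial terminal singularities. We deduce it from one identity, valid for every gauge algebra and without genericity assumptions, which counts roots with the vanishing orders of their periods. Smooth and singular threefolds are treated together, and no resolution is computed.
\end{abstract}

\maketitle

\section{Introduction}

We study the topological Euler characteristic $\chi(X)$ of an elliptic Calabi--Yau threefold $X\to B$ with $\Q$-factorial terminal singularities. Cancellation of the gravitational anomaly in F-theory predicts that $\chi(X)$ is governed by a Lie algebra and by certain of its representations. Grassi and Weigand \cite[Theorem 9.4]{GW} proved this for general Weierstrass models whose algebra is carried by one smooth curve. Their formula, stated in full in Theorem \ref{main}, is
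\begin{multline*}
30K_B^2+\tfrac12\Big(\chi(X)+\sum_P m(P)\Big)\\
=(g-1)\ch{\adj}+(g'-g)\ch{\rho_0}+\sum_Q\ch{\rho_Q}+\sum_P\tau(P).
\end{multline*}
Here $m(P)$ and $\tau(P)$ are the Milnor and Tyurina numbers of the singular points of $X$.

The known proof evaluates the two sides separately in $23$ cases. The twenty smooth cases are due to Grassi and Morrison \cite{GM03}, and the three singular ones are added in \cite{GW}, following \cite{AGW}. To find $\chi(X)$ one counts the cusps of the discriminant, resolves its other singularities, and determines the special fibers of $X$. For smooth $X$, Esole, Jefferson and Kang \cite{EJK} replace this by a pushforward of Chern classes, which requires an explicit sequence of blowups for each algebra. A physical derivation of the anomaly equations from modularity, also for smooth $X$, is given in \cite{FC}.

We compare the two sides without evaluating either. Near each singular point, the Weierstrass model is a one-parameter deformation of a rational double point, so it has a root system, and each root has a period. The total vanishing order of the periods is the Euler characteristic of a Milnor fiber, up to sign and a constant. The roots are of three kinds:
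\begin{itemize}
\item the roots of the generic singularity give a pluricanonical form on the singular curve, and hence the factor $g-1$;
\item the neutral roots are vanishing cycles on $X$, and give the Milnor numbers;
\item the remaining roots are the weights of the localized representations.
\end{itemize}

Several of these ideas have earlier sources. Slicing a threefold into rational double points goes back to Reid and Pinkham \cite{Pinkham,KM}. Reading representations from the roots of the slice is the method of Katz and Vafa \cite{KV,GM12}. Intersections with root hyperplanes are used to count curves in \cite{BKL,NW}, and one-forms on the singular curve explain the adjoint matter in \cite{KMP}. Removing the factors that vanish identically is modeled on the quasi-pullback of \cite{BKPS}. Our contribution is to combine these into the global identity of Theorem \ref{count}, by means of the section $\theta$ of Lemma \ref{theta}.

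In Sections \ref{sec:milnor} and \ref{sec:periods} we recall three classical results: two formulas for Milnor fibers, and simultaneous resolution. None of them concerns elliptic fibrations. In Section \ref{sec:count} we prove the identity. In Section \ref{sec:reps} we specialize to general Tate forms. Individual cases enter only there, to name the representations, and each is read from the leading terms of the equation. No result of \cite{GW} or \cite{GM03} is used.

\section{Weierstrass models, Milnor fibers}\label{sec:milnor}

\subsection{The setting}
We work over $\C$, in the setting of \cite[Section 9]{GW}. Let $B$ be a smooth projective surface and $L=-K_B$. Let $W\subset Z=\mathbb P(\cO\oplus L^2\oplus L^3)$ be a Weierstrass model, so that $K_Z+W\sim0$. We assume the following.
\begin{itemize}
\item There are no non-minimal points, that is, points of $B$ where the two Weierstrass coefficients have multiplicities at least $4$ and $6$.
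\item The discriminant $\Delta$ has divisor $\Sigma_0+\lambda\Sigma_1$, where $\Sigma_0$ is reduced and $\Sigma_1$ is a smooth irreducible curve of genus $g$.
\item $\psi:X\to W$ is projective, birational and crepant, and $X$ has $\Q$-factorial terminal singularities.
\end{itemize}

The singular points of the fibers of $W$ over $\Sigma_1$ form a curve $C\simeq\Sigma_1$, and $W$ has finitely many singular points off $C$. A general slice of $W$ transversal to $C$ has a rational double point. We denote its root system by $\Phi$ and put $r=\rk\Phi$. For the Kodaira types $I_1$ and $II$ the slice is smooth, and $\Phi=\emptyset$.

\begin{lemma}[cf.\ \cite{SVW}]\label{vir}
The number $\chi_{vir}(W)=\int_Z c(T_Z)\,W/(1+W)$ equals $-60K_B^2$.
\end{lemma}

\begin{proof}
If $H$ is the hyperplane class, then $W=3H+6L$ and $c(T_{Z/B})=(1+H)(1+H+2L)(1+H+3L)$. The pushforward to $B$ of a class $A(H)$ is the sum of the residues of $A(H)/\big(H(H+2L)(H+3L)\big)$ at $H=0,-2L,-3L$. This gives $\int_B c(T_B)\,12L/(1+6L)=12L^2-72L^2$.
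\end{proof}

\subsection{Two formulas for Milnor fibers}
We write $M_w$ for the Milnor fiber of a hypersurface at $w$, and $\int d\chi$ for integration with respect to the Euler characteristic. The first formula is a special case of the degree zero part of \cite[Theorem 0.2]{PP}.

\begin{thm}[Parusi\'nski--Pragacz]\label{PP}
Let $W$ be a hypersurface in a smooth projective variety and $C\subset W$ a smooth curve. Suppose that, with finitely many exceptions, $\chi(M_w)=1+r$ on $C$ and $\chi(M_w)=1$ off $C$. Then
\[
\int_W\chi(M_w)\,d\chi=\chi_{vir}(W)+r\,W\cdot C .
\]
\end{thm}

\begin{thm}[L\^e \cite{Le}, see also \cite{Massey}]\label{Le}
Let $F(x,y,z,t)$ be a germ vanishing at the origin, with Milnor fiber $M$. Suppose that $F(\cdot,0)$ has an isolated critical point with Milnor number $\mu$. Then
\[
\chi(M)=1+\mu-\ord_t\prod_c F(c,t),
\]
where $c$ runs, with multiplicity, over the critical points of $F(\cdot,t)$ near the origin at which $F(c,t)\ne0$, for small $t\neq0$.
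\end{thm}

The order of this product is the intersection number of $\{F=0\}$ with the polar curve. It is the number of $3$-cells one attaches to the Milnor fiber of $F(\cdot,0)$ to obtain $M$.

\section{Rational double points, roots, periods}\label{sec:periods}

Let $F_v(x,y,z)$ be a holomorphic family of functions, with $v$ near $0\in\C^N$, such that $\{F_0=0\}$ has a rational double point at the origin. Let $\Psi$ be its root system and let $u_v(x,y,z)$ be a unit.

\begin{definition}
Let $S_v$ be the minimal resolution of $\{F_v=0\}$ in a fixed small ball. A \emph{root} of $S_v$ is a class $\alpha\in H_2(S_v,\Z)$ with $\alpha^2=-2$. Its \emph{period} is
\[
p_\alpha=\int_\alpha u_v\,dx\,dy\,dz/dF_v .
\]
\end{definition}

Let $G(x,y,z)$ be the standard weighted homogeneous polynomial of type $\Psi$, and let $h$ be the Coxeter number, so that $|\Psi|=h\rk\Psi$. We give $G$ the weight $h$. Then $dx\,dy\,dz$ has weight $h+1$.

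\begin{thm}[Brieskorn \cite{Brieskorn}, Tyurina \cite{Tyurina}; see {\cite[Theorem 1]{KM}}]\label{BT}
Let $V$ be the complex root space of $\Psi$, with weight $1$. The base of the semi-universal unfolding of $G$ is, compatibly with weights, the quotient of $V$ by the Weyl group. Over $V$ the surfaces $S_v$ form a smooth family, which identifies their roots with $\Psi$. A root $\alpha$ is a combination of exceptional curves of $S_v$ if and only if $\alpha(v)=0$.
\end{thm}

\begin{corollary}\label{periods}
Let $F_v$ and $u_v$ be as above.
\begin{enumerate}
\item After a finite base change the $S_v$ form a smooth family and the periods are holomorphic. Changing $u$ multiplies each period by a unit. A period $p_\alpha$ vanishes exactly where $\alpha$ is a combination of exceptional curves.
\item Up to a unit, $\prod_{\alpha\in\Psi}p_\alpha=\prod_cF_v(c)$, where $c$ runs over the critical points of $F_v$ with multiplicity.
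\end{enumerate}
\end{corollary}

\begin{proof}
By versality it is enough to treat the family over $V$, with $u$ depending on further parameters. The function $p_\alpha$ vanishes on the hyperplane $\alpha=0$, since a holomorphic two-form restricts to zero on a curve. If $u=1$, then $p_\alpha$ has weight $1$, so it is a constant multiple of $\alpha$ (cf.\ \cite{Looijenga}). The constant is not zero, because near a general point of the hyperplane $p_\alpha$ is the period of the vanishing cycle of a node. For arbitrary $u$, the nonconstant monomials in $x,y,z$ contribute terms of degree at least $2$ on $V$. Hence $p_\alpha/\alpha$ is a unit, and (1) follows.

The product $\prod_{\alpha\in\Psi}\alpha$ is a reduced equation for the discriminant of the unfolding, so it divides $\prod_cF_v(c)$. Both have weight $h\rk\Psi$. This proves (2).
\end{proof}

\begin{corollary}\label{local}
Let $F(x,y,z,t)$ be a germ with Milnor fiber $M$, such that $\{F(\cdot,0)=0\}$ is a rational double point of type $\Psi$. Let $k$ be the total Milnor number of the surface $\{F(\cdot,t)=0\}$ for small $t\ne0$. Then the periods of the two-parameter family $F(\cdot,t)-s$ satisfy
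\[
\prod_{\alpha\in\Psi}p_\alpha(t,s)=s^k\delta(t,s),\qquad \ord_t\delta(t,0)=1+\rk\Psi-\chi(M),
\]
with $\delta$ holomorphic.
\end{corollary}

\begin{proof}
Up to a unit the product is $\prod_c(F(c,t)-s)$, and exactly $k$ of the values $F(c,t)$ vanish for $t\ne0$. Apply Theorem \ref{Le}.
\end{proof}

\section{Charged roots (and the topological Euler characteristic)}\label{sec:count}

Let $w$ be a singular point of $W$, lying over $Q\in B$, and let $t$ be a general local function on $B$ vanishing at $Q$. Let $W_t$ be the level surfaces of $t$ in a small neighborhood of $w$, and put $X_t=\psi^{-1}(W_t)$. Since $Q$ is not a non-minimal point, $W_0$ has a rational double point at $w$. We call its root system $\Phi_w$.

Fix a rational four-form $\Omega$ on $Z$ with divisor $-W$. For a local equation $F$ of $W$ we write
\begin{equation}\label{omega}
F\,\Omega=u\,dx\,dy\,dz\,dt,
\end{equation}
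and we use this unit $u$ to define periods.

For small $t\ne0$ the surface $W_t$ is smooth off $C$. The surface $X_t$ is smooth and crepant over $W_t$, so it is the minimal resolution. Its roots form a copy of $\Phi_w$, and their periods are Puiseux series in $t$. By Corollary \ref{periods}, the roots with $p_\alpha\equiv0$ form a subsystem $\Phi\subset\Phi_w$ if $w\in C$. If $w\notin C$ there are none, and in local formulas we then read $\Phi=\emptyset$.

\begin{definition}\label{nw}
A root $\alpha\in\Phi_w$ is \emph{neutral} if $\alpha\cdot D=0$ for every Cartier divisor $D$ on $X$, and \emph{charged} otherwise. We put
\[
n_w=\sum_{\alpha\in\Phi_w\setminus\Phi\ \text{charged}}\ord_tp_\alpha .
\]
\end{definition}

\subsection{The neutral roots}

\begin{lemma}\label{neutral}
The singular points $P$ of $X_0$ are rational double points, and the set of neutral roots is the disjoint union of their root systems $\Phi_P$. It does not meet $\Phi$, and
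\begin{equation}\label{eq:neutral}
\sum_{\alpha\ \mathrm{neutral}}\ord_tp_\alpha=1+\rk\Phi_w-\chi(\psi^{-1}w)+\sum_{P\in\psi^{-1}w}m(P).
\end{equation}
Here $m(P)$ is the Milnor number of the threefold $X$, which is $0$ at a smooth point.
\end{lemma}

\begin{proof}
By inversion of adjunction the pair $(W,W_0)$ is plt \cite[Theorem 5.50]{KollarMori}. Since $\psi$ is crepant, $X_0=\psi^*W_0$ has no exceptional component and $(X,X_0)$ is plt. So $X_0$ is normal \cite[Proposition 5.51]{KollarMori} and crepant over $W_0$. It is therefore obtained from the minimal resolution $Y_0$ of $W_0$ by contracting some of the exceptional curves. In particular
\[
\chi(\psi^{-1}w)=1+\rk\Phi_w-\sum_P\rk\Phi_P .
\]

After a base change, resolve the family $X_t$ simultaneously at each $P$. This replaces $X_0$ by $Y_0$ and leaves the other fibers unchanged. It identifies the roots of $X_t$ with those of $Y_0$, and each root of $Y_0$ is, up to sign, an effective sum of exceptional curves. If all the curves in this sum are contracted in $X_0$, the root lies in some $\Phi_P$ and is neutral. Otherwise a $\psi$-ample divisor has nonzero degree on it.

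Near $P$, the threefold $X$ is a deformation of a rational double point, hence a hypersurface, and the two-form pulled back from $W$ generates its relative dualizing sheaf. Corollary \ref{local} applies with $k=0$ and $\chi(M)=1-m(P)$. It shows that $p_\alpha\not\equiv0$ for $\alpha\in\Phi_P$, and that
$\sum_{\alpha\in\Phi_P}\ord_tp_\alpha=\rk\Phi_P+m(P)$. Now sum over $P$.
\end{proof}

\subsection{The roots of the generic singularity}

\begin{lemma}\label{theta}
There is a nonzero meromorphic section $\theta$ of $K_C^{\otimes|\Phi|}\otimes\cO_C(-rW)$ such that at every singular point $w$ of $W$
\begin{equation}\label{eq:theta}
\ord_w\theta+\sum_{\alpha\in\Phi_w\setminus\Phi}\ord_tp_\alpha=1+\rk\Phi_w-\chi(M_w).
\end{equation}
For $w\notin C$ the first term is omitted.
\end{lemma}

\begin{proof}
If $r=0$, take $\theta=1$. In that case, and whenever $w\notin C$, equation \eqref{eq:theta} is Corollary \ref{local} with $k=0$.

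Let $r>0$ and $w\in C$. The function $t$ is a coordinate on $C$ and $F$ generates $\cO(-W)$. For $t\ne0$ set
\[
\theta=F^r\,\lim_{s\to0}\,s^{-r}\prod_{\alpha\in\Phi}\big(p_\alpha(t,s)\,dt\big),
\]
the product being over the roots of the Milnor fiber of the singular point of $W_t$. By Corollary \ref{local} with $k=r$, the coefficient of $F^r\,dt^{|\Phi|}$ is $\delta(t,0)/\prod_{\alpha\notin\Phi}p_\alpha(t,0)$. So $\theta$ is meromorphic at $w$ and satisfies \eqref{eq:theta}.

To see that these local sections glue, we check that near a general point of $C$ they do not depend on $t$ or $F$. There every function $F(\cdot,t)$ has a critical point of type $\Phi$ with critical value $0$. The only member of the semi-universal unfolding with this property is the standard polynomial $G$. Hence $F=G(x,y,z)$ in suitable coordinates, with $C=\{x=y=z=0\}$. By homogeneity
\[
p_\alpha(t,s)=s^{1/h}\big(\gamma_\alpha\,u(0,0,0,t)+o(1)\big),
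\]
where $\gamma_\alpha$ is the period of $dx\,dy\,dz/dG$ on $\{G=1\}$. Since $|\Phi|=rh$,
\[
\theta=\gamma\,F^r\,(u\,dt|_C)^{rh},\qquad\text{where }\gamma=\prod\gamma_\alpha\text{ depends only on }\Phi.
\]
If we change $t$ and keep $x,y,z$, then $u\,dt|_C$ is unchanged, by \eqref{omega}. If we multiply $F$ by a unit $\eta$, we restore the normal form by multiplying each of $x,y,z$ by $\eta^{\mathrm{weight}/h}$. By \eqref{omega}, $u|_C$ is then multiplied by $\eta\cdot\eta^{-(h+1)/h}=\eta^{-1/h}$. In both cases $\theta$ is unchanged.
\end{proof}

\subsection{The identity}

\begin{thm}\label{count}
In the setting of Section \ref{sec:milnor},
\[
\chi(X)-\sum_Pm(P)+60K_B^2=(2g-2)\,|\Phi|+\sum_wn_w .
\]
\end{thm}

\begin{proof}
Subtract \eqref{eq:neutral} from \eqref{eq:theta}:
\[
\ord_w\theta+n_w=\chi(\psi^{-1}w)-\chi(M_w)-\sum_{P\in\psi^{-1}w}m(P).
\]
At a general point of $C$ both Euler characteristics are $1+r$ and the other terms vanish. Over a smooth point of $W$ the map $\psi$ is an isomorphism, and both are $1$. So we may sum over all $w$. The left side gives
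\[
(2g-2)|\Phi|-r\,W\cdot C+\sum_wn_w .
\]
Since $\int_W\chi(\psi^{-1}w)\,d\chi=\chi(X)$, Theorem \ref{PP} and Lemma \ref{vir} show that the right side gives
\[
\chi(X)+60K_B^2-r\,W\cdot C-\sum_Pm(P). \qedhere
\]
\end{proof}

\section{(Gauge) algebras, representations and the Grassi--Weigand formula}\label{sec:reps}

It remains to express Theorem \ref{count} in terms of representations.

\subsection{General models}
The models of \cite{GM03,GW} are the Tate forms of \cite{BIKMSV}. After completing the square, they are given locally along $\Sigma_1=\{z=0\}$ by
\begin{equation}\label{tate}
y^2=f=x^3+a_2x^2+a_4x+a_6+(a_1x+a_3)^2,\qquad a_i=z^{k_i}c_i,
\end{equation}
with the orders $k_i$ of Table \ref{tab:A}. The restriction of $\Delta/z^\lambda$ to $\Sigma_1$ is a product of powers of at most two functions $\beta_1,\beta_2$. Their zeros, called points of type $Q_1$ and $Q_2$, make up $\Sigma_0\cap\Sigma_1$. At the zeros marked NM each $a_i$ would have multiplicity at least $i$. Such points are non-minimal and do not occur.

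\begin{definition}\label{general}
The model is \emph{general} if:
\begin{enumerate}
\item the Mordell--Weil rank is $0$, and $W$ is smooth over $B\setminus\Sigma_1$;
\item $\beta_1\beta_2$ has simple zeros on $\Sigma_1$, and the $c_i$ are otherwise general at these zeros.
\end{enumerate}
\end{definition}

This spells out the genericity assumption of \cite{GM03,GW}; for the Mordell--Weil rank see \cite[Sections 9.2 and 9.3]{GW}. The last clause is used only to know that the coefficients of the polynomials $f_0$ in Table \ref{tab:B} are nonzero, and that $f_0|_{t=0}$ has no multiple factor.

Let $\tilde\g$ be the simply laced algebra with root system $\Phi$. The gauge algebra $\g$ is $\tilde\g$ if there is no monodromy on the exceptional curves over $\Sigma_1$. Otherwise it is one of the subalgebras
\begin{gather*}
\syp(k)\subset\su(2k),\quad \syp(k)\subset\su(2k+1),\quad \so(2k-1)\subset\so(2k),\\
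\g_2\subset\so(8),\quad \mathfrak f_4\subset\mathfrak e_6,
\end{gather*}
and its Cartan subalgebra is the monodromy invariant part of that of $\tilde\g$. The monodromy cover $\Sigma_1'\to\Sigma_1$ is then the double cover given by $\sqrt{\beta_1}$ or, for $\g_2$, the triple cover $x^3+c_2x^2+c_4x+c_6=0$. In both cases it is simply branched exactly at the points of type $Q_1$. Let $d$ be its degree and $g'$ its genus. The representation $\rho_0$ is defined by
\begin{equation}\label{rho0}
\adj_{\tilde\g}|_\g=\adj\oplus\rho_0^{\oplus(d-1)} .
\end{equation}
Without monodromy we put $d=1$, $g'=g$ and $\rho_0=0$. The \emph{charged dimension} $\ch{\rho}$ is the number of nonzero weights of $\rho$, with multiplicity. We extend it linearly to rational multiples of representations.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\resizebox{\textwidth}{!}{$
\begin{array}{|c|c|c|c|c|c||c|c|c|}\hline
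\text{No.}&\text{Type}&\g&k_1,k_2,k_3,k_4,k_6&\beta_1&\beta_2&\rho_0&\rho_{Q_1}&\rho_{Q_2}\\\hline
1&I_1&0&0,0,1,1,1&c_1^2+c_2&c_6&&0&0\ [1]\\
2&I_2&\su(2)&0,0,1,1,2&c_1^2+c_2&*&&0&\fund\ [1]\\
3&I_3&\su(3)&0,1,1,2,3&c_1&*&&0&\fund\ [1]\\
4&I_{2k},\,k\ge2&\syp(k)&0,0,k,k,2k&c_1^2+c_2&*&\Lambda^2_0&0\ [2]&\fund\ [1]\\
5&I_{2k+1},\,k\ge1&\syp(k)&0,0,k+1,k+1,2k+1&c_1^2+c_2&c_6&\Lambda^2+2\,\fund&\frac12\fund\ [4]&\fund\ [1]\\
6&I_{2k},\,k\ge2&\su(2k)&0,1,k,k,2k&c_1&*&&\Lambda^2\ [2]&\fund\ [1]\\
6&I_{2k+1},\,k\ge2&\su(2k+1)&0,1,k,k+1,2k+1&c_1&*&&\Lambda^2\ [3]&\fund\ [1]\\\hline
7&II&0&1,1,1,1,1&c_6&&&0\ [5]&\\
8&III&\su(2)&1,1,1,1,2&c_4&&&2\,\fund\ [6]&\\
9&IV&\syp(1)&1,1,1,2,2&c_3^2+c_6&&\Lambda^2+2\,\fund&\frac12\fund\ [7]&\\
10&IV&\su(3)&1,1,1,2,3&c_3&&&3\,\fund\ [7]&\\\hline
11&I_0^*&\g_2&1,1,2,2,3&*&&\mathbf7&0\ [8]&\\
12&I_0^*&\so(7)&1,1,2,2,4&c_2^2-4c_4&c_4&\vect&0\ [8]&\spin\ [8]\\
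13&I_0^*&\so(8)&1,1,2,2,4&\sqrt{c_2^2-4c_4}&c_4&&\vect\ [8]&\spin_\pm\ [8]\\
14&I_1^*&\so(9)&1,1,2,3,4&\kappa&c_2&\vect&0\ [8]&\spin\ [9]\\
15&I_1^*&\so(10)&1,1,2,3,5&c_3&c_2&&\vect\ [8]&\spin_\pm\ [9]\\
16&I_2^*&\so(11)&1,1,3,3,5&\kappa&c_2&\vect&0\ [8]&\frac12\spin\ [10]\\
17&I_2^*&\so(12)&1,1,3,3,5&\sqrt\kappa&c_2&&\vect\ [8]&\frac12\spin_\pm\ [10]\\
18&I_n^*,\,n\ge3&\so(2n+7)&1,1,\lceil\frac{n+3}2\rceil,\lceil\frac{n+4}2\rceil,n+3&\kappa&c_2&\vect&0\ [8]&\text{NM}\\
19&I_n^*,\,n\ge3&\so(2n+8)&1,1,\lceil\frac{n+3}2\rceil,\lceil\frac{n+4}2\rceil,n+3&\sqrt\kappa&c_2&&\vect\ [8]&\text{NM}\\\hline
20&IV^*&\mathfrak f_4&1,2,2,3,4&c_3^2+c_6&&\mathbf{26}&0\ [11]&\\
21&IV^*&\mathfrak e_6&1,2,2,3,5&c_3&&&\mathbf{27}\ [11]&\\
22&III^*&\mathfrak e_7&1,2,3,3,5&c_4&&&\frac12\mathbf{56}\ [12]&\\
23&II^*&\mathfrak e_8&1,2,3,4,5&c_6&&&\text{NM}&\\\hline
\end{array}$}
\medskip
\caption{The models and their representations, numbered as in \cite{GW}. For $I_n^*$, $\kappa=c_3^2+c_6$ if $n$ is odd and $\kappa=c_4^2-4c_2c_6$ if $n$ is even. A radicand is required to be a square on $\Sigma_1$, and $*$ is the remaining factor of $\Delta/z^\lambda$ on $\Sigma_1$. Brackets refer to the lines of Table \ref{tab:B}.}\label{tab:A}
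\end{table}

\begin{lemma}\label{charge}
In a general model, a root is charged if and only if it is nonzero on the Cartan subalgebra of $\g$.
\end{lemma}

\begin{proof}
The Mordell--Weil rank is $0$ and the fibers of $W$ are irreducible. Hence $\operatorname{Pic}(X)\otimes\Q$ is spanned by the zero section, the pullbacks from $B$, and the $\psi$-exceptional divisors. The first two kinds are trivial near $\psi^{-1}w$. An exceptional divisor cuts out on $X_t$ the sum of one monodromy orbit of exceptional curves, and these sums span the Cartan subalgebra of $\g$.
\end{proof}

\subsection{The localized representations}
Over $\Sigma_1\setminus\Sigma_0$ the slices have the generic Kodaira type. At the points $Q_1$ of models 1, 2 and 3 they have type $II$, $III$ and $IV$. At all these points there are no roots outside $\Phi$. Every other point of $\Sigma_1$ is assigned a line of Table \ref{tab:B} in Table \ref{tab:A}.

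\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{$
\begin{array}{|c|l|c|c|c|c|}\hline
&f_0&\text{weights of }x,z,t&\Phi\subset\Phi_w&\nu&\hat\rho\\\hline
1&x^2+z^n(z+t)&\frac{n+1}2,\,1,\,1&A_{n-1}\subset A_n&1&\fund\\
2&(z+t^\eps)x^2+z^kx\quad(+x^3\text{ if }k=2)&2k-2,\,2,\,2/\eps&A_{2k-1}\subset D_{2k}&\eps/2&\Lambda^2\\
3&zx^2+(z^k+tx)^2&2k-1,\,2,\,1&A_{2k}\subset D_{2k+1}&1&\Lambda^2\\
4&(z+t)x^2+z^{k+1}x+z^{2k+1}\quad(+x^3\text{ if }k=1)&2k,\,2,\,2&A_{2k}\subset D_{2k+2}&1/2&\Lambda^2+2\,\fund\\
5&x^3+z(x+t)&\frac23,\,\frac43,\,\frac23&\emptyset\subset A_1&3/2&\mathbf1\\
6&x^3+z^2+tzx&1,\,\frac32,\,\frac12&A_1\subset A_2&2&\fund\\
7&x^3+zx^2+z^2x+z^3+t^\eps z^2&2,\,2,\,2/\eps&A_2\subset D_4&\eps/2&\Lambda^2+2\,\fund\\
8&zx^2+z^{n+3}(z+t^\eps)&n+3,\,2,\,2/\eps&D_{n+4}\subset D_{n+5}&\eps/2&\vect\\
9&x^3+z^4+tzx^2&4,\,3,\,1&D_5\subset E_6&1&\spin_\pm\\
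10&x^3+z^3x+tzx^2&6,\,4,\,2&D_6\subset E_7&1/2&\spin_\pm+\mathbf1\\
11&x^3+z^3x+t^\eps z^4&6,\,4,\,2/\eps&E_6\subset E_7&\eps/2&\mathbf{27}\\
12&x^3+z^5+tz^3x&10,\,6,\,2&E_7\subset E_8&1/2&\mathbf{56}+\mathbf1\\\hline
\end{array}$}
\medskip
\caption{Leading terms, with coefficients omitted. Here $\eps=1$ at a branch point of $\Sigma_1'\to\Sigma_1$ and $\eps=2$ otherwise. The number $\nu$ is the inverse of the weight of $t$.}\label{tab:B}
\end{table}

\begin{proposition}\label{orders}
At these points, every $\alpha\in\Phi_w\setminus\Phi$ has $\ord_tp_\alpha=\nu$. On the Cartan subalgebra of $\tilde\g$ these roots restrict to the weights of $\hat\rho\oplus\hat\rho^*$.
\end{proposition}

\begin{proof}
First, $f=f_0+(\text{terms of higher weight})$. Except in lines 1 and 8 this is read directly from \eqref{tate}: the function $\beta_i$ that vanishes at $Q$ is a unit times $t$ modulo $z$, and we keep the terms of least weight. In line 1 the fiber is nodal, and the Morse lemma in $x$ gives $f=x^2+(\text{unit})\,\Delta$. In line 8 the monic cubic $z^{-3}f(zx)$ has one double and one simple root at $Q$. Factoring it and translating $x$ by a multiple of $z$ gives
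\[
f=\big(x+(\text{unit})\,z\big)\big(x^2+(\text{unit})\,\Delta/z^4\big).
\]
In these two lines the leading terms of $\Delta$ are $z^n(z+t)$ and $z^{n+6}(z+t^\eps)$, as required.

For $t=0$ the surface $y^2=f_0$ is a rational double point of the listed type $\Phi_w$, hence so is $W_0$. For $t\ne0$, Euler's relation shows that $\partial f_0/\partial t$ vanishes at any singular point of this surface. This forces $x=z=0$, and there the type is $\Phi$. So exactly $|\Phi|$ periods of $y^2=f_0$ vanish for $t\ne0$.

The weights are chosen so that $dx\,dz/y$ has weight $1$. Rescale each variable by $\xi^{\mathrm{weight}}$ and let $\xi\to0$. The equation tends to $y^2=f_0$, so for fixed small $t\neq0$ the numbers $\xi^{-1}p_\alpha(\xi^{1/\nu}t)$ tend to the periods of $y^2=f_0$, by Corollary \ref{periods}. The roots in $\Phi$ account for all the limits that vanish. Every other period therefore has order exactly $\nu$.

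Finally, $\Phi$ is cut out of $\Phi_w$ by linear conditions, so it is conjugate to the root system of a subdiagram. The column $\hat\rho$ is the usual branching rule for that subdiagram.
\end{proof}

The number $\nu$ is the factor $1/b$ of the Katz--Vafa rule \cite[Section 8.2.2]{GW}. Up to trivial summands and dualizing summands, that rule reads
\begin{equation}\label{KV}
\nu\,\hat\rho|_\g=\begin{cases}\rho_Q+\frac12\rho_0&\text{if $Q$ is a branch point of }\Sigma_1'\to\Sigma_1,\\ \rho_Q&\text{otherwise.}\end{cases}
\end{equation}
The factor $\nu$ is applied before $\frac12\rho_0$ is removed; this is the normalization that yields the table of \cite{GW}. Indeed the last two columns of Table \ref{tab:A} follow from \eqref{KV} and the restrictions
\[
\begin{array}{lll}
\syp(k)\subset\su(2k):&\fund\mapsto\fund,&\Lambda^2\mapsto\Lambda_0^2+\mathbf1,\\
\syp(k)\subset\su(2k+1):&\fund\mapsto\fund+\mathbf1,&\Lambda^2\mapsto\Lambda^2+\fund,\\
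\so(2k-1)\subset\so(2k):&\vect\mapsto\vect+\mathbf1,&\spin_\pm\mapsto\spin,\\
\g_2\subset\so(8),\ \mathfrak f_4\subset\mathfrak e_6:&\mathbf8\mapsto\mathbf7+\mathbf1,&\mathbf{27}\mapsto\mathbf{26}+\mathbf1.
\end{array}
\]

For $I_0^*$, triality leaves a choice of $\mathbf8$ in line 8. The outer nodes of $D_4$ correspond to the three roots of $z^{-3}f(zx)$. For $\eps=1$ the monodromy around $Q$ exchanges the two that collide, and it preserves $\Phi_w\setminus\Phi$. So $\hat\rho$ is the $\mathbf8$ fixed by this exchange. The same holds for $\eps=2$, where $f_0$ is obtained by base change. In models 12 and 13 the cubic on $\Sigma_1$ is $x(x^2+c_2x+c_4)$, so we get $\vect$ at $Q_1$ and $\spin_\pm$ at $Q_2$.

\begin{lemma}\label{mtau}
In a general model, $m(P)=\tau(P)$ at every singular point $P$ of $X$.
\end{lemma}

\begin{proof}
We claim that two neutral roots are proportional or orthogonal. In lines 5, 10 and 12 there is only one pair $\pm\alpha$. In lines 4 and 7 (with $k=1$) the neutral roots of $D_{2k+2}$ are among
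\[
\pm(e_i+e_{2k+2-i})\quad(1\le i\le k),\qquad \pm e_{k+1}\pm e_{2k+2}.
\]
In the other lines $\Phi_w$ has one more node than $\Phi$, and every root outside $\Phi$ has coefficient $\pm1$ on that node. A sum of two neutral roots has even coefficient there. If it were a root it would be a neutral root in $\Phi$, which Lemma \ref{neutral} excludes. This proves the claim.

By Lemma \ref{neutral}, $X_0$ has only $A_1$ singularities. By the Morse lemma $X$ is then locally $x^2+y^2+z^2+t^j=0$, and $m=\tau=j-1$.
\end{proof}

\subsection{The formula}

\begin{thm}[Grassi--Weigand {\cite[Theorem 9.4]{GW}}]\label{main}
Let $X\to B$ be an elliptic Calabi--Yau threefold with $\Q$-factorial terminal singularities $P$, whose Weierstrass model is as in Section \ref{sec:milnor} and is general. Put
$\cR=30K_B^2+\frac12\big(\chi(X)+\sum_Pm(P)\big)$.
Then the localized representations $\rho_Q$ at the points $Q\in\Sigma_0\cap\Sigma_1$ are those of Table \ref{tab:A}, and
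\[
\cR=(g-1)\ch{\adj}+(g'-g)\ch{\rho_0}+\sum_Q\ch{\rho_Q}+\sum_P\tau(P).
\]
\end{thm}

\begin{proof}
The representations were determined above. By Theorem \ref{count} and Lemma \ref{mtau},
\[
\cR=(g-1)|\Phi|+\tfrac12\sum_wn_w+\sum_P\tau(P).
\]
All roots in $\Phi$ are charged, so \eqref{rho0} and Lemma \ref{charge} give
\[
|\Phi|=\ch{\adj}+(d-1)\ch{\rho_0}.
\]
Let $N$ be the number of branch points of $\Sigma_1'\to\Sigma_1$. By Proposition \ref{orders}, Lemma \ref{charge} and \eqref{KV},
\[
\tfrac12\sum_wn_w=\sum_Q\ch{\rho_Q}+\tfrac N2\ch{\rho_0}.
\]
The total coefficient of $\ch{\rho_0}$ is $(d-1)(g-1)+N/2$. By the Hurwitz formula it equals $g'-g$.
\end{proof}

\subsection{Singular models, Mordell--Weil group}

\begin{remark}
In Lemma \ref{mtau} we have $j=2\nu$, by Corollary \ref{periods}(2). So $X$ is singular exactly where there is a neutral root with $\nu>\frac12$. The tables give a node over each $Q_2$ in models 1 and 5, and a point with $m=2$ over each $Q_1$ in model 7. These are the three cases treated separately in \cite{GW}.
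\end{remark}

\begin{remark}
Theorem \ref{count} uses neither a Tate form nor Definition \ref{general}. For example, it allows positive Mordell--Weil rank. A node of $W$ off $C$ that is resolved in $X$ has two charged roots of order $1$, so it adds $1$ to $\cR$. This is the contribution of a charged singlet predicted in \cite[Section 9.3]{GW}.
\end{remark}

\end{document}
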